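\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\red}{\mathrm{red}}
\newcommand{\pat}[1]{\mbox{\textup{#1}}}
\newcommand{\TM}{\mathcal{M}}

\title{Deciding the existence of enumeration schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the question of whether one can know in advance that a finite set $B$ of patterns admits a finite enumeration scheme. For classical patterns of length at most $k$, a finite scheme exists if and only if there is no obstruction of an explicit form on at most $k(k+1)$ letters. This gives a decision procedure and an a priori bound on depth. We also prove a dichotomy: either prefixes leave exponentially many different sets of completions, or $B$ has a finite flexible scheme in the sense of Biers-Ariel and its avoiders can be counted in polynomial time. It is decidable which case holds. For vincular patterns we prove that these questions are undecidable, even when every pattern has at most one dash.
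\end{abstract}

\section{Introduction}

An enumeration scheme is a system of recurrences, found by computer, which counts the permutations avoiding a set of patterns. The search for a finite scheme may run forever. In this paper we show that its outcome can be predicted for classical patterns and cannot be predicted for vincular ones.

Let $[n]=\{1,\dotsc,n\}$. A \emph{word} is a finite sequence of distinct real numbers, called its \emph{letters}, and $\red(w)$ is the permutation order-isomorphic to the word $w$. A \emph{vincular pattern} \cite{BS} is a nonempty permutation $\sigma$ with dashes between some of its neighboring letters. A \emph{copy} of it in $w$ is a subsequence which reduces to $\sigma$ and in which neighbors not separated by a dash are adjacent in $w$. The pattern is \emph{classical} if all dashes are present and \emph{consecutive} if none are. A word \emph{avoids} a set $B$ of patterns if it contains no copy of a member of $B$, and $s_n(B)$ is the number of permutations of $[n]$ avoiding $B$. All pattern sets in this paper are finite.

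Zeilberger introduced enumeration schemes for classical patterns in \cite{Z}, and Vatter strengthened them with gap vectors in \cite{V08}. Baxter and Pudwell carried them over to vincular patterns in \cite{BP}. Biers-Ariel's \emph{flexible schemes} \cite{BA} count further classical pattern sets by letting the recurrence depend on the sizes of the gaps.

Vatter compares schemes with three other automatic methods, and for each of those the successful cases are now known exactly. See \cite{V06} for finitely labeled generating trees, \cite{ALR} for regular insertion encodings, and \cite{BRV} for classes with finitely many simple permutations. Schemes differ in that success does not pass to subclasses, which led Vatter to remark that a characterization ``may be too much to hope for'' \cite[Section 1]{V08}. Baxter and Pudwell state the problem as open in \cite[Section 4]{BP}. They prove that a finite scheme exists when each pattern is consecutive or has its only dash before its last letter. Biers-Ariel proves that a regular insertion encoding guarantees a finite flexible scheme. These are sufficient conditions only.

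We prove three main results. Let $k\geq3$ bound the lengths of the patterns.
\begin{itemize}
\item For classical patterns, the existence of a finite enumeration scheme and the existence of a finite flexible scheme are each equivalent to the absence of a small obstruction. Both are decidable in time $2^{O(k\log k)}$ (Theorem~\ref{thm:decide}).
\item For classical patterns, if there is no finite flexible scheme then prefixes of permutations of length at most $n$ leave at least $2^{\lfloor n/k\rfloor}$ different sets of completions (Theorem~\ref{thm:dichotomy}). Hence no method which works by merging prefixes with the same completions reaches polynomial time on more pattern sets than flexible schemes do.
\item For vincular patterns with at most one dash, both existence problems are undecidable and there is no computable bound on depth (Theorem~\ref{thm:undecidable}). By the theorem of Baxter and Pudwell, one dash is the fewest possible.
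\end{itemize}

Several ingredients come from earlier work. Certifying that a letter cannot be deleted by a single short witness is a technique of Vatter \cite{V08,V12}, also used in \cite{BA}. Counting sets of completions is the Myhill--Nerode viewpoint of automata theory. The stretching argument of Section~\ref{sec:decision} follows Ramsey's treatment of universal sentences \cite{R}. Garrabrant and Pak \cite{GP} simulated machines with forbidden patterns, by a construction different from ours, and the use of values as names is familiar from automata over infinite alphabets \cite{NSV}.

Section~\ref{sec:overview} describes both kinds of scheme in a common language. Section~\ref{sec:dichotomy} determines their least depths and proves the dichotomy. Section~\ref{sec:decision} gives the decision procedure, and Section~\ref{sec:vincular} treats vincular patterns. Section~\ref{sec:applications} contains closure properties and examples.

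\section{An Overview of States and Schemes}\label{sec:overview}

In this section $B$ is any set of vincular patterns.

\subsection{States and Residuals}

Suppose a permutation is being written from left to right. A \emph{state} is a pair $(w,U)$, where $w$ is the word written so far and $U$ is the finite set of remaining letters, disjoint from $w$. Its \emph{size} is $|w|+|U|$, and its set of \emph{completions} is
\[
C(w,U)=\{v: v \text{ is an ordering of } U \text{ and } wv \text{ avoids } B\}.
\]
The state is \emph{viable} if $C(w,U)\neq\emptyset$. The letters of $w$ cut the real line into $|w|+1$ \emph{gaps}, and the \emph{spacing vector} $\vec g$ lists the number of letters of $U$ in each gap. Up to order-isomorphism, a state is determined by $\red(w)$ and $\vec g$. Vectors are compared componentwise.

The \emph{residual} of $(w,U)$ is $\{\red(v):v\in C(w,U)\}$. Let $N_B(n)$ be the number of different residuals of viable states of size at most $n$. A left-to-right computation of $s_0(B),\dotsc,s_n(B)$ which identifies two prefixes only when they have the same residual must handle at least $N_B(n)$ subproblems.

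We write $w-X$ for $w$ with the letters in $X$ removed, and we use a word to denote its own set of letters. Since $C(qr,U)=\{v:rv\in C(q,U\cup r)\}$, for any set $X$ of letters of $q$ we have
\begin{equation}\label{eq:extend}
C(q,U\cup r)=C(q-X,U\cup r)\quad\Longrightarrow\quad C(qr,U)=C((q-X)r,U).
\end{equation}

\subsection{Formal Definitions of the Two Kinds of Scheme}

A \emph{child} of a permutation $p$ is a permutation of length $|p|+1$ whose first $|p|$ letters reduce to $p$. For a set $R$ of positions, $d_R(p)$ is obtained by deleting those positions and reducing. The set $R$ is \emph{reversibly deletable} for $p$ if, for every viable state $(w,U)$ with $\red(w)=p$, deleting those positions from $w$ leaves $C(w,U)$ unchanged.

\begin{definition}\label{def:scheme}
An \emph{enumeration scheme} for $B$ is a set $P$ of permutations, including the empty one, together with a reversibly deletable set $R_p$ for each $p\in P$, such that:
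\begin{enumerate}
\item if $R_p=\emptyset$ and $p$ avoids $B$, then every child of $p$ is in $P$;
\item if $R_p\neq\emptyset$, then $d_{R_p}(p)\in P$.
\end{enumerate}
\end{definition}

In \cite{BP} each $p$ also carries its minimal \emph{gap vectors}, where $\vec h$ is a gap vector if no state with pattern $p$ and spacing vector $\vec g\geq\vec h$ is viable. These are determined by $p$ and $B$ and are always finite in number, so omitting them does not affect the existence of a finite scheme.\footnote{One may instead require deletion to preserve the completions of every state not excluded by a gap vector. For classical patterns this is the same condition. For vincular patterns it can be stronger, but Theorem~\ref{thm:undecidable} holds under either convention, since the schemes constructed in its proof delete nothing.}

A \emph{rule} for $p$ is a finite list $(\vec h_1,r_1),\dotsc,(\vec h_s,r_s)$, with $\vec h_s=\vec0$ and $0\leq r_j\leq|p|$, having the following property. Let $(w,U)$ have pattern $p$ and spacing vector $\vec g$, and let $j$ be least with $\vec h_j\leq\vec g$. If $r_j=0$ then $(w,U)$ is not viable. Otherwise, deleting the letter of $w$ in position $r_j$ leaves $C(w,U)$ unchanged.

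\begin{definition}\label{def:flexible}
A \emph{flexible scheme} for $B$ is a set $P$ of permutations, including the empty one, in which each $p$ either has all its children in $P$ or is given a rule with $d_{\{r_j\}}(p)\in P$ whenever $r_j\neq0$.
\end{definition}

For classical patterns, Definitions~\ref{def:scheme} and~\ref{def:flexible} are those of \cite{V08} and \cite{BA} after all permutations are inverted. The \emph{depth} of a finite scheme of either kind is the greatest length of a member of $P$.

\begin{lemma}\label{lem:shorten}
Suppose $B$ has a scheme of either kind of depth $d$. Then for every viable state $(w,U)$ there is a subsequence $w'$ of $w$ with $|w'|<d$ and $C(w',U)=C(w,U)$. For an enumeration scheme, $w'$ can be chosen independently of $U$. In both cases
\[
N_B(n)\leq d!\,(n+1)^d.
\]
\end{lemma}

\begin{proof}
We maintain a subsequence $qr$ of $w$ with $\red(q)\in P$ and $C(qr,U)=C(w,U)$, beginning with $q$ empty and $r=w$. The state $(q,U\cup r)$ is then viable. If the scheme prescribes a deletion for this state, we perform it, as \eqref{eq:extend} allows. Otherwise all children of $\red(q)$ lie in $P$, so $|q|<d$. In that case we move the first letter of $r$ to the end of $q$, or stop with $w'=q$ if $r$ is empty.

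Each step decreases $|q|+2|r|$, so the process stops. In an enumeration scheme the steps do not depend on $U$. Finally, for each $j<d$ there are at most $j!\,(n+1)^{j+1}$ states of size at most $n$ whose word has length $j$, up to order-isomorphism.
\end{proof}

\section{A Dichotomy for Classical Patterns}\label{sec:dichotomy}

In this section and the next, $B$ consists of classical patterns of length at most $k$, where $k\geq3$. Every subsequence of a word avoiding $B$ then avoids $B$. In particular, deleting letters from $w$ can only enlarge $C(w,U)$.

\subsection{Essential Letters}\label{sec:essential}

We begin with $B=\{\pat{2-3-1}\}$. Choose numbers $c_0<x_1<c_1<\dotsb<x_t<c_t$, and put $w=x_t\dotsm x_1$ and $U=\{c_0,\dotsc,c_t\}$. The increasing ordering of $U$ is a completion. Let $v_i$ be that ordering with $c_{i-1}$ and $c_i$ exchanged. The only copy of \pat{2-3-1} in $wv_i$ is $x_ic_ic_{i-1}$, so deleting $x_i$ turns $v_i$ into a completion. Thus none of the $t$ letters of $w$ can be forgotten.

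\begin{definition}
A letter $x$ of $w$ is \emph{essential for a viable state} $(w,U)$ if $C(w-x,U)\neq C(w,U)$. It is \emph{essential for the word} $w$ if it is essential for some viable state $(w,U)$. Let $e(B)$ be the supremum of the number of essential letters of a word, and let $f(B)$ be the supremum of the number of essential letters of a viable state.
\end{definition}

\begin{proposition}\label{prop:e}
The set $B$ has a finite enumeration scheme if and only if $e(B)<\infty$. The least depth is then $e(B)+1$.
\end{proposition}

\begin{proof}
Given a scheme of depth $d$, take $w'$ from Lemma~\ref{lem:shorten}. If $x$ is a letter of $w$ outside $w'$, then every viable $(w,U)$ satisfies
\begin{equation}\label{eq:sandwich}
C(w,U)\subseteq C(w-x,U)\subseteq C(w',U)=C(w,U).
\end{equation}
Hence all essential letters of $w$ lie in $w'$, and $e(B)<d$.

Conversely, suppose every permutation of length $d$ has an inessential letter, as happens for $d=e(B)+1$. Let $P$ contain all permutations of length at most $d$. Put $R_p=\emptyset$ when $|p|<d$, and let $R_p$ consist of the position of one inessential letter when $|p|=d$. This is an enumeration scheme.
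\end{proof}

For example, let $B$ consist of the increasing pattern of length $k$. If $(w,U)$ is viable and $v$ orders $U$, then a copy in $wv$ has $j\leq k-2$ letters in $w$. These can be replaced by a fixed increasing subsequence of $w$ of length $j$ whose last letter is least. Hence $e(B)\leq1+2+\dotsb+(k-2)$. For $k=4$ and $k=5$ this gives the depths $4$ and $7$ reported in \cite{BP}.

\subsection{Large Gaps}

To build a flexible scheme we need the choice of an inessential letter to be governed by finitely many conditions on the gaps.

\begin{lemma}\label{lem:gaps}
There is a computable $M=M(k,\ell)$ with the following property. Let $|w|=\ell$, and let $(w,U)$ and $(w,U')$ have spacing vectors $\vec g$ and $\vec g\,'$ with $\min(g_i,M)=\min(g'_i,M)$ for all $i$. If one of these states is viable then so is the other, and they have the same essential letters.
\end{lemma}

\begin{proof}
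Put $b=\ell+1$ and
\[
M_0=1,\qquad M_{j+1}=(bM_j+k+1)^2(bk)^2+k,\qquad M=M_{b+1}.
\]
Let $v$ be an ordering of $U$, and let $Z\subseteq U$ have at most $k$ letters. We construct an ordering $v'$ of $U'$ such that:
\begin{enumerate}
\item[(i)] for every subsequence $y$ of $w$, if $yv$ avoids $B$ then so does $yv'$;
\item[(ii)] if $wv$ contains a forbidden pattern on letters of $w\cup Z$, then $wv'$ contains it too.
\end{enumerate}
Property (i) with $y=w$ transfers viability. Properties (i) and (ii), with $y=w-x$ and $Z$ the part of $U$ used by a copy in $wv$, transfer the essential letter $x$. The lemma then follows by symmetry.

Since $\vec g$ has $b$ entries, some interval $[M_j,M_{j+1})$ with $0\leq j\leq b$ contains none of them. Call gap $i$ \emph{small} if $g_i<M_j$ and \emph{large} otherwise. Small gaps have $g'_i=g_i$, and large gaps have $g_i,g'_i\geq M_{j+1}$. Let $F$ consist of $Z$ and the letters of $U$ in small gaps, so $|F|\leq bM_j+k$.

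The positions and values of $F$ divide the graph of $v$ into $(|F|+1)^2$ rectangles. Each large gap has at least $(bk)^2$ letters outside $F$ in a single rectangle. By the Erd\H{o}s--Szekeres theorem \cite{ES}, these include a monotone subsequence of length $bk$. Choose one for each large gap.

Now scan $v$ from the left. As soon as one of the chosen subsequences has supplied $k$ letters, declare those letters a \emph{block}, discard the rest of that subsequence, and restart the count for the others. Each round uses at most $k-1$ letters of every other subsequence. Hence every large gap receives a block, and the blocks occupy disjoint ranges of positions.

Let $v^\circ$ be the subsequence of $v$ formed by $F$ and the blocks. In $wv^\circ$, each block is a monotone run which is consecutive in both position and value. Lengthen the block in gap $i$ to such a run of $g'_i$ letters. A copy of a forbidden pattern uses at most $k$ letters of each run, and these could be moved into the original block. So if $yv^\circ$ avoids $B$, it still does after the lengthening.

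Finally, delete letters outside $Z$ from each large gap until exactly $g'_i$ remain, and relabel within each gap to obtain an ordering $v'$ of $U'$. This ordering satisfies (i), and it satisfies (ii) because $Z$ was retained.
\end{proof}

\begin{proposition}\label{prop:f}
The set $B$ has a finite flexible scheme if and only if $f(B)<\infty$. The least depth is then $f(B)+1$.
\end{proposition}

\begin{proof}
A flexible scheme of depth $d$ gives $f(B)<d$, by Lemma~\ref{lem:shorten} and \eqref{eq:sandwich}.

Conversely, suppose every viable state with $|w|=d$ has an inessential letter. Let $P$ contain all permutations of length at most $d$, and put $M=M(k,d)$. For $|p|=d$, list the vectors $\vec h\in\{0,\dotsc,M\}^{d+1}$ in order of weakly decreasing sum. Pair $\vec h$ with $0$ if the state given by $p$ and $\vec h$ is not viable, and with the position of an inessential letter otherwise. The first listed $\vec h\leq\vec g$ has entries $\min(g_i,M)$, so the list is a rule by Lemma~\ref{lem:gaps}.
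\end{proof}

\subsection{Obstructions}

In the example of Section~\ref{sec:essential}, each essential letter had a witnessing copy which used none of the others. We now show that this can always be arranged.

\begin{definition}
An \emph{obstruction of order $t$} for $B$ consists of a word $w$ and the following data for each $i\in[t]$: a letter $x_i$ of $w$, a finite set $U_i$ disjoint from $w$, two orderings $u_i$ and $v_i$ of $U_i$, and a copy $a_i$ in $wv_i$ of a pattern from $B$. We require:
\begin{enumerate}
\item[(O1)] $wu_i$ avoids $B$;
\item[(O2)] $(w-x_i)v_i$ avoids $B$;
\item[(O3)] $x_i$ is not a letter of $a_j$ for $j\neq i$.
\end{enumerate}
A \emph{uniform obstruction} must also satisfy $U_1=\dotsb=U_t$.
\end{definition}

We say \emph{plain obstruction} when no uniformity is being imposed. To \emph{trim} an obstruction, first delete from $w$ every letter lying in no $a_j$. In the plain case, delete from $U_i$, $u_i$ and $v_i$ every letter not in $a_i$. In the uniform case, delete from them every letter lying in no $a_j$. By (O2), $x_i$ belongs to $a_i$ and so survives. The result is an obstruction of the same kind on at most $kt$ letters.

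\begin{lemma}\label{lem:extract}
An obstruction of order $t$ implies $e(B)\geq t$. Conversely, if $e(B)\geq(2k-1)t$ then there is an obstruction of order $t$. The same statements hold for uniform obstructions and $f(B)$.
\end{lemma}

\begin{proof}
In an obstruction, $x_i$ is essential for the viable state $(w,U_i)$. The letters $x_i$ are distinct by (O3), since $x_i$ belongs to $a_i$.

Conversely, take $(2k-1)t$ essential letters of a word $w$. For each such $x$ choose $U_x$, $u_x$, $v_x$ and $a_x$ satisfying (O1) and (O2). If the letters are essential for one state $(w,U)$, take every $U_x=U$. On these letters draw an arrow $x\to y$ whenever $y\neq x$ belongs to $a_x$. All outdegrees are at most $k-1$, so every nonempty induced subgraph has a vertex with at most $2k-2$ neighbors. Repeatedly select such a vertex and remove it together with its neighbors. We obtain $t$ letters with no arrow between them, which is (O3).
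\end{proof}

\begin{lemma}\label{lem:many}
If $B$ has a uniform obstruction of order $t$, then $N_B(kt)\geq2^t$.
\end{lemma}

\begin{proof}
Trim the obstruction and write $U$ for the common set. For $T\subseteq[t]$ put $w_T=w-\{x_i:i\in T\}$. The state $(w_T,U)$ has size at most $kt$ and is viable by (O1). If $i\in T$, then $v_i$ is a completion of it by (O2). If $i\notin T$, then $a_i$ survives in $w_Tv_i$ by (O3), so $v_i$ is not a completion. Hence the residual determines $T$.
\end{proof}

These lemmas give the first main result.

\begin{theorem}\label{thm:dichotomy}
Let $B$ be a set of classical patterns of length at most $k$, where $k\geq3$. Exactly one of the following holds.
\begin{enumerate}
\item[(a)] $B$ has a finite flexible scheme. With $f=f(B)$, we have $N_B(n)=O(n^{f+1})$, and $s_n(B)$ can be computed with $O(n^{f+2})$ arithmetic operations.
\item[(b)] $N_B(n)\geq2^{\lfloor n/k\rfloor}$ for every $n$.
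\end{enumerate}
\end{theorem}

\begin{proof}
If $f(B)=\infty$, Lemmas~\ref{lem:extract} and~\ref{lem:many} give (b). Otherwise Proposition~\ref{prop:f} gives a flexible scheme of depth $f+1$, and Lemma~\ref{lem:shorten} bounds $N_B(n)$, which excludes (b).

To compute $s_n(B)$, tabulate $|C(w,U)|$ for the states of size at most $n$ with $|w|\leq f+1$. There are $O(n^{f+2})$ states with $|w|=f+1$, and each is settled by a rule. There are $O(n^{f+1})$ others. Each of these has $U=\emptyset$ or is a sum over at most $n$ choices of the next letter.
\end{proof}

\section{Automated Decision}\label{sec:decision}

By Section~\ref{sec:dichotomy}, a finite scheme fails to exist exactly when there are obstructions of the corresponding kind of every order. We reduce this condition to a finite test.

\subsection{Homogeneous Obstructions}

The \emph{restriction} of an obstruction to $J\subseteq[t]$ is formed by discarding the indices outside $J$, renumbering the rest in order, and trimming. The \emph{type} of $J$ is this restriction, taken up to an order-preserving relabeling of letters. For fixed $k$ and $|J|$ there are finitely many types.

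\begin{definition}
A trimmed obstruction is \emph{homogeneous} if, for each $s\leq3$, all sets of $s$ indices have the same type.
\end{definition}

\begin{lemma}\label{lem:stretch}
If $B$ has a homogeneous obstruction of order $k+1$, plain or uniform, then it has obstructions of the same kind of every order.
\end{lemma}

\begin{proof}
Since all single indices have the same type, the $a_i$ are copies of one pattern $\sigma$. They have a common number $h$ of letters in $w$, and $x_i$ occupies a common position $\rho\leq h$ in $a_i$.

We first describe trimmed obstructions of order $t$ with these parameters in terms of symbols. For $i\in[t]$ and $1\leq s\leq|\sigma|$, let the symbol $(i,s)$ name the $s$th letter of $a_i$. Different symbols may name the same letter. The symbols with $s\leq h$ name the letters of $w$. The letters of $U_l$ are named by the symbols $(i,s)$ with $s>h$, where $i=l$ in the plain case and $i$ is arbitrary in the uniform case.

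The obstruction is specified by the following comparisons, with ties allowed. All symbols are compared by value. The symbols for $w$ are compared by position in $w$. For each $l$, the symbols for $U_l$ are compared by position in $u_l$ and by position in $v_l$. A system of such comparisons comes from an obstruction exactly when:
\begin{enumerate}
\item each of these relations is a total preorder;
\item two symbols compared by position are tied exactly when they are tied in value, and no symbol with $s\leq h$ is tied in value with one having $s>h$;
\item for each $i$, the symbols $(i,1),\dotsc,(i,|\sigma|)$ form a copy of $\sigma$ in $wv_i$;
\item (O1), (O2) and (O3) hold, with $x_i$ named by $(i,\rho)$.
\end{enumerate}
Indeed, under these conditions we may identify tied symbols and assign real values in the prescribed order.

Each comparison involves at most three indices: those of the two symbols, and possibly $l$. Any failure of the four conditions is visible on at most $k+1$ indices. A failure of transitivity involves three symbols and possibly $l$, and $4\leq k+1$. A failure of (O1) or (O2) for the index $l$ involves $l$ and at most $k$ symbols. Every other failure involves at most three indices.

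Now let $t$ be arbitrary. To define a comparison, map the indices involved increasingly into $[k+1]$ and copy the answer from the given obstruction. By homogeneity the answer does not depend on the map. Consequently, if $J\subseteq[t]$ and $|J|\leq k+1$, an increasing injection $J\to[k+1]$ preserves every comparison involving only indices of $J$. A failure visible on $J$ would therefore be a failure in the given obstruction. So there is none, and we have an obstruction of order $t$.
\end{proof}

\subsection{The Decision Procedure}

\begin{theorem}\label{thm:decide}
Let $B$ be a set of classical patterns of length at most $k$, where $k\geq3$.
\begin{enumerate}
\item[(a)] $B$ has a finite enumeration scheme if and only if it has no homogeneous plain obstruction of order $k+1$.
\item[(b)] $B$ has a finite flexible scheme if and only if it has no homogeneous uniform obstruction of order $k+1$.
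\item[(c)] Both conditions can be decided in time $2^{O(k\log k)}$. When a finite scheme of either kind exists, one of least depth can be computed.
\item[(d)] If $B$ has a finite enumeration scheme, it has one of depth at most $2^{2^{O(k)}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose there is no finite scheme of the given kind. By Propositions~\ref{prop:e} and~\ref{prop:f} and Lemma~\ref{lem:extract}, there are obstructions of the corresponding kind of every order. Take one of sufficiently large order, and color the sets of one, two and three indices by their types. Ramsey's theorem \cite{R} provides $k+1$ indices on which each of these colorings is constant. The restriction to them is homogeneous. The converse follows from Lemmas~\ref{lem:stretch} and~\ref{lem:extract} and the same propositions. This proves (a) and (b).

For (c), a type of three indices is described by thirteen words of length at most $3k$ on $[3k]$, namely $w$ and the $x_i,u_i,v_i,a_i$. So there are $2^{O(k\log k)}$ candidates. All comparisons in a homogeneous obstruction are determined by this type. For each candidate, write down the resulting comparisons on $k+1$ indices and test homogeneity and the four conditions in the proof of Lemma~\ref{lem:stretch}. The test inspects tuples of at most $k$ among at most $k(k+1)$ symbols, and $|B|\leq k\cdot k!$. It therefore takes time $2^{O(k\log k)}$.

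If a scheme exists, try $d=1,2,\dotsc$ in turn. Lemma~\ref{lem:gaps} reduces finding the essential letters of all words and states with $|w|=d$ to a finite computation. The first $d$ for which the construction in Proposition~\ref{prop:e} or~\ref{prop:f} applies is the least depth. The minimal gap vectors are computable as well. For classical patterns they are the minimal spacing vectors of nonviable states, and Lemma~\ref{lem:gaps} bounds their entries.

For (d), consider a trimmed plain obstruction. A single index has at most $A=(k+1)^{5k}$ types. Given the types of $i$ and $j$, the type of $\{i,j\}$ is determined by how the letters of $a_i$ and $a_j$ interleave in value and how they interleave in $w$, with ties allowed. This leaves at most $c=3^{2k}\cdot3^{2k}$ possibilities. In the plain case no comparison involves three indices, so constant types on single indices and on pairs imply homogeneity.

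Every $c$-coloring of the pairs from a set of size $c^{c(k+1)}$ has a monochromatic subset of size $k+1$. Hence an obstruction of order $Ac^{c(k+1)}$ has a homogeneous restriction of order $k+1$. If $B$ has a finite enumeration scheme, then (a) and Lemma~\ref{lem:extract} give
\[
e(B)+1\leq(2k-1)\,A\,c^{c(k+1)}=2^{2^{O(k)}}.
\]
Proposition~\ref{prop:e} completes the proof.
\end{proof}

\section{Undecidability for Vincular Patterns}\label{sec:vincular}

The preceding arguments delete letters freely. For vincular patterns a deletion may create a forbidden copy, and we now show that no other argument can succeed.

\subsection{Mortal Turing Machines}

Let $\TM$ be a deterministic Turing machine with $m\geq1$ instructions. Each instruction has a source state, a symbol to read, a symbol to write, a direction $\pm1$ in which to move, and a target state. The machine is \emph{mortal} if it halts from every state and every filling of its two-way infinite tape. Hooper \cite{H} proved that mortality is undecidable. Requiring every instruction to move loses nothing, since a stationary instruction can be replaced by a step to the right and a step back.

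Consider a sequence $I_1,I_2,\dotsc$ of instructions with directions $D_1,D_2,\dotsc$. Put $z_1=0$ and $z_{i+1}=z_i+D_i$, so that $z_i$ is the cell visited at step $i$. For $D=\pm1$ and $j\leq i$, write $j\sim_D i$ if $z_j=z_i$ and $D(z_s-z_j)\geq0$ for all $j\leq s\leq i$. Extended symmetrically, $\sim_D$ is an equivalence relation.

Call $(j,i)$ an \emph{excursion in direction $D$} if $j<i$, $j\sim_D i$, and the cell $z_j$ is not visited in between. Equivalently,
\begin{equation}\label{eq:excursion}
j+1\leq i-1,\qquad D_j=D,\qquad D_{i-1}=-D,\qquad j+1\sim_D i-1.
\end{equation}
Any two successive visits to a cell form an excursion.

The sequence is a \emph{trace} if each instruction starts in the target state of the previous one and, for every excursion $(j,i)$, $I_i$ reads the symbol that $I_j$ writes. The traces are exactly the sequences that $\TM$ can execute, since we may fill each cell with the symbol read on its first visit. By K\"onig's lemma, $\TM$ is mortal if and only if its finite traces have bounded length.

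\subsection{Encoding Traces with One Dash}

Put $L=m+6$. A \emph{frame} in a word is a segment $F$ of $L$ consecutive letters whose last six letters are its six largest. The first $m$ letters form its \emph{header}, and the position of the largest of them selects the \emph{instruction} of $F$. The last six letters, read as three pairs, are the endpoints of three intervals $J^{+1}(F)$, $J^{-1}(F)$ and $K(F)$. The intervals $J^D$ will name the classes of $\sim_D$, while the intervals $K$ will produce many residuals.

Call a word \emph{legal} if it satisfies the following conditions.
\begin{enumerate}
\item[(L1)] Every segment of $2L$ consecutive letters contains a frame.
\item[(L2)] If a frame $F$ is followed by at least $L$ letters, then the next $L$ letters form a frame whose source state is the target state of $F$.
\item[(L3)] Let $FF'$ and $GG'$ each be a pair of adjacent frames, where $G$ equals $F'$ or lies entirely to its right. Suppose $F$ has direction $D$, $G$ has direction $-D$, and $J^D(G)\subseteq J^D(F')$. Then $J^D(G')\subseteq J^D(F)$, and $G'$ reads the symbol that $F$ writes.
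\item[(L4)] If a frame $G$ lies entirely to the right of a frame $F$, then $K(G)\not\subseteq K(F)$.
\end{enumerate}
A violation is determined by the relative order of the letters in one segment or in two disjoint segments, of total length at most $4L$. Record each such relative order as a pattern, with a dash between the segments when there are two. This gives a finite set $B_\TM$, computable from $\TM$, of patterns with at most one dash. A word is legal exactly when it avoids $B_\TM$.

\begin{lemma}\label{lem:mortal}
If $\TM$ is mortal, then only finitely many permutations avoid $B_\TM$.
\end{lemma}

\begin{proof}
By (L1) and (L2), a legal word of length $n\geq2L$ contains a sequence $F_1,F_2,\dotsc$ of at least $\lfloor n/L\rfloor-1$ adjacent frames with matching states. It suffices to show that their instructions form a trace.

We prove by induction on $i-j$ that $j\sim_D i$ with $j\leq i$ implies $J^D(F_i)\subseteq J^D(F_j)$. This is trivial for $i=j$. If the cell $z_j$ is visited at some step $s$ with $j<s<i$, combine the statements for $(j,s)$ and $(s,i)$. Otherwise $(j,i)$ is an excursion. By \eqref{eq:excursion} and induction, $J^D(F_{i-1})\subseteq J^D(F_{j+1})$. Applying (L3) to $F_jF_{j+1}$ and $F_{i-1}F_i$ completes the induction.

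The same application of (L3) shows that $F_i$ reads what $F_j$ writes, for every excursion $(j,i)$. So the instructions form a trace.
\end{proof}

\begin{lemma}\label{lem:immortal}
If $\TM$ has a trace of length $2t$ with $t\geq3$, then $N_{B_\TM}(2Lt)\geq2^t$.
\end{lemma}

\begin{proof}
We encode the trace by a concatenation of frames $F_1\dotsm F_{2t}$. Choose distinct header letters below $-1$ so that $F_i$ selects the $i$th instruction of the trace. For each $D$ and each class of $\sim_D$, reserve a subinterval of $(-1,0)$, all of them disjoint. Within it choose the intervals $J^D(F_i)$ for the members $i$ of that class, strictly nested and shrinking as $i$ grows. Then for $j\leq i$ we have $J^D(F_i)\subseteq J^D(F_j)$ exactly when $j\sim_D i$. Keep these choices fixed. The intervals $K(F_i)$ will have positive endpoints.

Any $L$ consecutive letters include exactly six non-header letters, and these are the six largest. They come last only when the segment is one of the $F_i$, so there are no other frames. Conditions (L1) and (L2) follow. The hypothesis of (L3) for $F_jF_{j+1}$ and $F_{i-1}F_i$ is exactly \eqref{eq:excursion}, so its conclusion holds because we started with a trace. Thus the word is legal if and only if it satisfies (L4).

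For $T\subseteq[t]$, let $w_T=F_1\dotsm F_t$, where
\[
K(F_i)=\begin{cases}(2i-\frac54,\;2i+\frac14),&i\in T,\\[2pt] (2i-\frac34,\;2i-\frac14),&i\notin T.\end{cases}
\]
These intervals are pairwise disjoint. For a perfect matching $\mu$ of $[2t]$, let $v_\mu=F_{t+1}\dotsm F_{2t}$, where the intervals $K$ have the pairs of $\mu$ as endpoints and appear in order of weakly increasing length. Neither $w_T$ nor $v_\mu$ violates (L4) by itself, and all the $v_\mu$ are orderings of one set $U$. Moreover, $w_Tv_\mu$ is legal exactly when $\mu$ contains no pair $\{2i-1,2i\}$ with $i\in T$.

Matching $2j$ with $2j'-1$, where $j'$ is the cyclic successor of $j$ in $[t]$, uses no pair of this form. So every $(w_T,U)$ is viable. Doing the same on $[t]\setminus\{i\}$ and adding $\{2i-1,2i\}$ gives a matching $\mu$ with $v_\mu\in C(w_T,U)$ exactly when $i\notin T$. Hence the $2^t$ states $(w_T,U)$, each of size $2Lt$, have different residuals.
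\end{proof}

\begin{theorem}\label{thm:undecidable}
For finite sets $B$ of vincular patterns with at most one dash each, none of the following properties is decidable:
\begin{enumerate}
\item[(a)] $B$ has a finite enumeration scheme;
\item[(b)] $B$ has a finite flexible scheme;
\item[(c)] $N_B(n)$ is bounded by a polynomial;
\item[(d)] only finitely many permutations avoid $B$.
\end{enumerate}
Furthermore, no computable function of $B$ bounds the least depth of a scheme of either kind for all those $B$ which have one.
\end{theorem}

\begin{proof}
If $\TM$ is mortal, then $B_\TM$ satisfies (d) by Lemma~\ref{lem:mortal}. Choose $n_0$ with $s_{n_0}(B_\TM)=0$. The permutations of length at most $n_0$ form an enumeration scheme with every $R_p$ empty. They also form a flexible scheme, with the rule $(\vec0,0)$ at length $n_0$. So (a), (b) and (c) hold.

If $\TM$ is not mortal, Lemma~\ref{lem:immortal} applies for all $t\geq3$. Then (c) and (d) fail, and so do (a) and (b) by Lemma~\ref{lem:shorten}. Each property of $B_\TM$ is therefore equivalent to the mortality of $\TM$, which is undecidable.

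Finally, suppose a depth bound $d$ could be computed from $B_\TM$. Compute $t\geq3$ with $2^t>d!\,(2Lt+1)^d$. By Lemmas~\ref{lem:shorten} and~\ref{lem:immortal}, a mortal $\TM$ has no trace of length $2t$. Any other machine has one, so a finite search would decide mortality.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Combining Pattern Sets}

Baxter and Pudwell combine schemes for two pattern sets when both delete the same positions \cite[Section 4]{BP}. For classical patterns no such agreement is needed.

\begin{proposition}
Let $B$ and $B'$ be sets of classical patterns.
\begin{enumerate}
\item[(a)] If they have schemes of the same kind, of depths $d$ and $d'$, then $B\cup B'$ has one of depth at most $d+d'-1$.
\item[(b)] If they have finite flexible schemes, then so does the class of permutations which avoid $B$ or avoid $B'$.
\end{enumerate}
\end{proposition}

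\begin{proof}
A state viable for $B\cup B'$ is viable for each set. If $(w-x)v$ avoids $B\cup B'$ and $wv$ does not, then $x$ is essential for this state with respect to $B$ or with respect to $B'$. Hence $e(B\cup B')\leq e(B)+e(B')$, and likewise for $f$. Propositions~\ref{prop:e} and~\ref{prop:f} give (a).

A minimal permutation outside the class in (b) is the union of a copy from $B$ and a copy from $B'$. So the class is defined by a finite set $B''$ of classical patterns. The residual of a state for $B''$ is the union of its residuals for $B$ and $B'$. Thus $N_{B''}(n)\leq(N_B(n)+1)(N_{B'}(n)+1)$, which rules out case (b) of Theorem~\ref{thm:dichotomy}.
\end{proof}

\subsection{Examples of Guaranteed Failure}

Biers-Ariel lists twelve symmetry classes of pairs of length $4$ patterns for which a bounded search found no flexible scheme \cite[Section 4]{BA}. Theorem~\ref{thm:decide} turns each into a finite problem. We have not run that computation, but we settle two of them by hand, along with the pattern \pat{1-3-2-4}.

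\begin{proposition}
No symmetry of any of the following sets has a finite flexible scheme:
\[
\{\pat{2-4-1-3},\ \pat{3-1-4-2}\},\qquad \{\pat{1-2-3-4},\ \pat{3-4-1-2}\},\qquad \{\pat{1-3-2-4}\}.
\]
\end{proposition}

\begin{proof}
Each symmetry of one of these sets is the set itself or its complement, and complementation preserves $N_B$. So it suffices to give each set a uniform obstruction of every order $t$. In each case $U$ consists of the letters $c_j$, and all the $u_i$ equal one ordering $u$.

For the first set, take the example of Section~\ref{sec:essential}, with $u$ increasing, and append a letter $x_0<c_0$ to $w$. The words $wu$ and $(w-x_i)v_i$ avoid \pat{2-3-1}, which both patterns contain. Take $a_i=x_ix_0c_ic_{i-1}$.

For the second set, choose $c_0<c_1<x_1<c_2<\dotsb<x_t<c_{t+1}$. Let $w=x_t\dotsm x_1$, let $u$ be decreasing, and put
\[
v_i=(c_{i+1}\,c_{i-1}\dotsm c_0)(c_{t+1}\dotsm c_{i+2}\,c_i).
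\]
The word $wu$ consists of two decreasing runs, so it avoids both patterns. The word $wv_i$ consists of three, so it avoids \pat{1-2-3-4}. A copy of \pat{3-4-1-2} in it must take its $3$ from the first run, its $4$ and $1$ from the second, and its $2$ from the third. Then the $4$ is $c_{i+1}$ and the $2$ is $c_i$, so the $3$ is $x_i$. Take $a_i=x_ic_{i+1}c_0c_i$.

For the third set, choose $y_1<c_1<x_1<\dotsb<y_t<c_t<x_t<c_{t+1}$. Let $w=y_tx_t\dotsm y_1x_1$, let $u$ be decreasing, and let $v_i$ be $u$ with $c_i$ and $c_{i+1}$ exchanged. Since $w$ avoids \pat{1-3-2}, the last two letters of a copy form an increasing pair in $U$. There is no such pair in $u$, and the only one in $v_i$ is $c_ic_{i+1}$. The $3$ of the copy lies between these values and is not a left-to-right minimum, so it is $x_i$. Take $a_i=y_ix_ic_ic_{i+1}$.
\end{proof}

\section{Conclusions and Future Directions}

For classical patterns, the search for a scheme can now be run without search parameters: Theorem~\ref{thm:decide} returns either a scheme of least depth or an obstruction. For vincular patterns, Theorem~\ref{thm:undecidable} shows that no decidable condition extends the guarantee of Baxter and Pudwell to a full classification.

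Case (b) of Theorem~\ref{thm:dichotomy} limits only those methods which keep one subproblem for each residual. It includes \pat{2-3-1}, whose avoiders are counted by the Catalan numbers. \'Ulfarsson \cite{U} has recently obtained polynomial-time algorithms for an infinite family of patterns by factoring a recurrence with exponentially many states. It would be valuable to have an analogue of Theorem~\ref{thm:decide} for recurrences which may multiply subproblems in this way. A related question is whether the dimension of the space spanned by the indicator functions of the residuals must also be polynomial or exponential.

We do not know whether the depth of a scheme for classical patterns can really be doubly exponential in $k$. Nor do we know whether existence is decidable for sets which mix classical and consecutive patterns.

\end{document}
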